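# Time-dependent flavour of lunar neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mesons produced by cosmic rays stop in the lunar regolith and emit two neutrino lines, at 29.8 and 236 MeV. Their flux at the Earth has been calculated with oscillations averaged over energy, which leaves only a geometric monthly variation of about 12%. Here we show that the lines are too narrow for this averaging and stay coherent all the way to the Earth. We obtain their flavour content in closed form, including matter effects in the Moon. The $\nu_e$ flux in the 236 MeV line rises and falls by a factor of about four whenever the distance to the Moon changes by 7900 km. The relative amplitude is 61% at the best-fit oscillation parameters. We prove that it exceeds 40% for a realistically layered Moon, any CP phase, any allowed $\theta_{23}$ and either mass ordering. This signature needs no angular resolution, although the event rate remains far below the reach of planned detectors.

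## 1 Introduction

A weak neutrino source can be recognised by its direction, its spectrum or its variation in time. Below 1 GeV the direction is poorly measured, so a large and predictable variation is especially valuable.

The Moon is such a weak source. Cosmic rays strike its surface directly, and most secondary mesons are stopped or absorbed before they decay. The high energy flux was estimated in Refs. [1,2]. Demidov and Gorbunov [3] simulated the low energy flux and found two bright $\nu_\mu$ lines from $\pi^+$ and $K^+$ decays at rest. They propagated the neutrinos to the Earth numerically, averaging the oscillation probabilities over each energy bin. These probabilities hardly depend on the lunar distance $L$, so the predicted time dependence is the 12% monthly variation of $1/L^2$. Later studies [4–6] concern the fluxes on the Moon itself.

In this letter we calculate the flavour content of the lines at the Earth without bin averaging. For the kaon line, with the Moon above the horizon, the slowly varying part of the appearance probability is

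$$
P_{\nu_\mu\to\nu_e}=0.203-0.125\cos\left(\frac{2\pi L}{7903\ {\rm km}}+0.24\right). \tag{1}
$$

The second term is absent from the averaged flux. Relative to the mean, it is five times larger than the geometric variation. We derive it analytically and bound the corrections from the lunar structure, the third mass state, the finite distance and the line width. The meson yields are taken from Ref. [3] and do not enter Eq. (1).

Note that the mechanism is known for other sources. A line modulated by a varying baseline goes back to the discussion of solar neutrinos in Ref. [7], see also [8]. Closest to our work are the studies of Esmaili and Farzan [9] on monochromatic neutrinos from dark matter annihilation in the Sun. Scanning the Earth–Moon distance with an artificial beam was proposed in Ref. [10], and oscillations of decay-at-rest lines on terrestrial baselines were studied in Ref. [11]. To our knowledge, the effect has not been identified for natural lunar neutrinos. Here the source is comparable in size to the oscillation length, and half of the neutrinos cross it.

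## 2 Calculation details and results

As in Ref. [3], we take the Moon to be a sphere, of radius $R=1737$ km, that emits uniformly from a thin surface layer. Emission by stopped mesons is isotropic. We neglect the relative motion during the neutrino flight, which changes the phase in Eq. (1) by about $10^{-3}$. Unless stated otherwise, the Moon is above the horizon and $3.45\times10^5\ {\rm km}\le L\le4.15\times10^5$ km is measured from its centre to the detector.

In the mass basis the Hamiltonian is

$$
H=H_0+V|\nu_e\rangle\langle\nu_e|,\qquad H_0={\rm diag}(0,k,k_3),
$$

where $k=\Delta m^2_{21}/2E$, $k_3=\Delta m^2_{31}/2E$ and $V=\sqrt2G_FN_e$. For comparison with Ref. [3] we use the global fit [12] adopted there:

$$
\Delta m^2_{21}=7.39\times10^{-5}\,{\rm eV}^2,\qquad s_{12}^2=0.310,\qquad s_{13}^2=0.0224 .
$$

The best-fit values of the remaining mixing parameters are $s_{23}^2=0.582$ and $\delta=217^\circ$. We need only the bound $|\Delta m^2_{31}|\ge2.4\times10^{-3}\,{\rm eV}^2$, not the ordering. For the kaon line, $E=235.53$ MeV, this gives

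$$
kR=1.381,\qquad |k_3|R\ge44.8,\qquad kL\le330 .
$$

Let us start with the line width. For a stationary source, loss of coherence is fully described by averaging over the emitted energy spectrum [13]. The natural width is negligible. A meson of mass $m_K$ and mean kinetic energy $T$ gives a relative Doppler width $\sigma=\sqrt{2T/3m_K}$.

For pions stopped in graphite, the measured value just before decay is $T=0.415\pm0.027$ eV [14]. We know of no measurement for kaons in regolith, and assume $T\le10$ eV. Then $\sigma\le1.17\times10^{-4}$. If $\epsilon$ is the relative deviation of $k$ from its mean over the line, then

$$
\left|\,\overline{e^{ikL\epsilon}}-1\right|\le\tfrac12(kL\sigma)^2<8\times10^{-4}. \tag{2}
$$

Thus the line is coherent at the Earth. The assumption is not delicate: even $T=1$ keV would reduce the interference by less than 8%.

The bins of Ref. [3] have relative width $\Delta=\ln(10^3)/320=0.0216$. The authors note that the real lines are much narrower. Averaging over such a bin multiplies the interference by $\sin(kL\Delta/2)/(kL\Delta/2)$, which at 236 MeV is below 0.1 in modulus between mean perigee and apogee. This explains why they found little dependence on $L$. The averaging is appropriate for the continuum. For a line, finite detector resolution does not reproduce it, because it smears only the reconstructed energy.

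Now we turn to the flux. Let $q$ be the number of neutrinos $\nu_\alpha$ emitted per unit area and time. The ring of surface at distance $D$ from the detector has area $2\pi RD\,dD/L$, so it contributes

$$
d\Phi=\frac{qR}{2L}\,\frac{dD}{D}.
$$

A line of sight meets the surface at two distances whose product is $\Lambda^2=L^2-R^2$. We write them as $D_\pm=\Lambda e^{\pm u}$, with $0\le u\le u_0={\rm artanh}(R/L)$. The flux is uniform in $u$, and the near and far points have exactly equal weights. The total flux is $\Phi=qRu_0/L$. This is the exterior counterpart of the logarithmic formula of Ref. [4], and it reduces to $qR^2/L^2$ at the Earth.

Let $S$ be the evolution matrix along the chord inside the Moon, let $\Pi=|\nu_\alpha\rangle\langle\nu_\alpha|$, and let $\langle\cdots\rangle$ denote the average over $u$ and azimuth. The flux of $\nu_\beta$ is $\Phi P_\beta$, where

$$
P_\beta=\langle\nu_\beta|e^{-iH_0L}\varrho\,e^{iH_0L}|\nu_\beta\rangle,\qquad
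\varrho=\tfrac12\left\langle e^{iH_0(L-D_-)}\left(\Pi+S\Pi S^\dagger\right)e^{-iH_0(L-D_-)}\right\rangle . \tag{3}
$$

This holds for any lunar density and any $L>R$. With $\bar w=2\varrho_{12}$ it becomes

$$
P_\beta=\bar P_\beta+{\rm Re}\left(U_{\beta1}U^*_{\beta2}\,\bar w\,e^{ikL}\right)+\text{fast terms},\qquad
\bar P_\beta=\sum_i|U_{\beta i}|^2\varrho_{ii}. \tag{4}
$$

The fast terms have wave numbers $k_3$ and $k_3-k$. For the kaon line their wavelengths are about 240 km, so they average out over a small fraction of the slow period, and we do not use them. We define the amplitude and depth of the slow modulation by

$$
A_\beta=|U_{\beta1}U_{\beta2}\,\bar w|,\qquad m=A_e/\bar P_e .
$$

We first evaluate Eq. (3) with the following simplifications, whose errors are bounded afterwards.

1. The state $\nu_3$ is decoupled in matter, as is customary at low energies [15]. The $\nu_1$–$\nu_2$ block then feels the potential $v=c_{13}^2V$.
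2. The Moon is homogeneous, with 1.65 mol of electrons per cm³ (3.34 g/cm³ and 0.494 electrons per nucleon). Its potential $V_0$ gives $V_0R=1.109$ and $vR=1.084$.
3. The Moon is distant and the line has zero width. Writing the chord length as $2Rz$, we set $L-D_-=Rz$ and take $z$ uniform on $[0,1]$.

For a state with mass components $a_i$, put $w=2a_1a_2^*$ and $h=|a_2|^2-|a_1|^2$. The vector $\mathbf p=({\rm Re}\,w,{\rm Im}\,w,h)$ has constant length $n=1-|U_{\alpha3}|^2$. It starts from

$$
w_0=2U^*_{\alpha1}U_{\alpha2},\qquad h_0=|U_{\alpha2}|^2-|U_{\alpha1}|^2,
$$

and obeys the usual precession equation

$$
\frac{d\mathbf p}{dx}=\mathbf B\times\mathbf p,\qquad
\mathbf B=(v\sin2\theta_{12},\,0,\,k-v\cos2\theta_{12})\equiv\kappa(\sin\psi,\,0,\,\cos\psi). \tag{5}
$$

The initial components along and across $\mathbf B$ are

$$
h_m=\sin\psi\,{\rm Re}\,w_0+h_0\cos\psi,\qquad
W=\cos\psi\,{\rm Re}\,w_0-h_0\sin\psi+i\,{\rm Im}\,w_0 .
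$$

The first is conserved and the second is multiplied by $e^{i\kappa x}$. Hence

$$
w(x)=h_m\sin\psi+\cos^2\tfrac\psi2\,We^{i\kappa x}-\sin^2\tfrac\psi2\,W^*e^{-i\kappa x},
$$

$$
h(x)=h_m\cos\psi-\sin\psi\,{\rm Re}\left(We^{i\kappa x}\right).
$$

Equation (3) now reads

$$
\bar w=\tfrac12\int_0^1e^{-ikRz}\,[w_0+w(2Rz)]\,dz,\qquad
\bar h\equiv\varrho_{22}-\varrho_{11}=\tfrac12\int_0^1[h_0+h(2Rz)]\,dz .
$$

With $g(x)=(e^{ix}-1)/ix$, the integrals give

$$
\bar w=\tfrac12\Big[(w_0+h_m\sin\psi)\,g(-kR)+\cos^2\tfrac\psi2\,W\,g(2\kappa R-kR)-\sin^2\tfrac\psi2\,W^*g(-2\kappa R-kR)\Big], \tag{6}
$$

$$
\bar h=h_0+\tfrac12\sin\psi\;{\rm Re}\big\{W\,[1-g(2\kappa R)]\big\}. \tag{7}
$$

For electron neutrinos,

$$
\bar P_e=s_{13}^2|U_{\alpha3}|^2+\tfrac12c_{13}^2\left(n-\bar h\cos2\theta_{12}\right),\qquad
A_e=\tfrac12c_{13}^2\sin2\theta_{12}\,|\bar w| . \tag{8}
$$

Without matter, Eq. (6) reduces to $\bar w=w_0\sin(kR)/kR$, the form factor of a spherical shell. Equations (7) and (8) also give in closed form the averaged probabilities for the continuum from stopped muons, which Ref. [3] obtained numerically. For antineutrinos one replaces $V\to-V$ and $U\to U^*$.

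Both lines are born as $\nu_\mu$. Put $\zeta=c_{23}^2-s_{23}^2s_{13}^2$ and $\xi=2s_{23}c_{23}s_{13}$. Then

$$
w_0=-\zeta\sin2\theta_{12}-\xi\cos\delta\cos2\theta_{12}+i\xi\sin\delta,\qquad
h_0=\zeta\cos2\theta_{12}-\xi\cos\delta\sin2\theta_{12}.
$$

For the kaon line $\kappa R=1.3943$, $\sin\psi=0.7189$ and $\cos\psi=0.6951$. The four values of $g$ in Eqs. (6) and (7) are, in order,

$$
0.7111-0.5875i,\quad 0.7010+0.5950i,\quad -0.2054-0.3637i,\quad 0.1240+0.6951i .
$$

Substitution gives

$$
\begin{aligned}
\bar w&=-(0.7178-0.1000i)\,\zeta-(0.2439-0.4173i)\,\xi\cos\delta+(0.0693+0.6370i)\,\xi\sin\delta,\\
\bar h&=0.0915\,\zeta-0.7987\,\xi\cos\delta+0.2499\,\xi\sin\delta .
\end{aligned} \tag{9}
$$

At the best fit $\zeta=0.4050$, $\xi=0.1476$ and $n=0.4310$, and we obtain Eq. (1). Table 1 lists the results for both lines.

| Line | $2\pi/k$, km | $kR$ | $\bar w$ | $\bar h$ | $\bar P_e$ | $A_e$ | $m$ |
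|---|---|---|---|---|---|---|---|
| $K^+$, 236 MeV | 7903 | 1.381 | $-0.268-0.065i$ | 0.109 | 0.203 | 0.125 | 0.61 |
| $\pi^+$, 29.8 MeV | 1000 | 10.92 | $0.029-0.008i$ | 0.246 | 0.178 | 0.014 | 0.08 |

*Table 1: Flavour modulation of the lunar lines for a homogeneous Moon at the best-fit parameters.*

The pion line is also coherent if $T$ is close to the value in graphite. However, the Moon spans several of its oscillation lengths, and most of the modulation cancels across the disc. The remainder is comparable to our error bounds, so the pion amplitude in Table 1 is only indicative. From here on we consider the kaon line.

Now let us remove the simplifications. We allow any electron density, not necessarily spherical, that satisfies

$$
\left\langle\int|V-V_0|\,dx\right\rangle\le0.1\,V_0R,\qquad
\langle{\rm TV}(V)\rangle\le2.2\,V_0,\qquad V\le2.3\,V_0 . \tag{10}
$$

Here the integral runs along the chord, and TV is the total variation along it, including the jumps at entry and exit.

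These conditions cover realistic layered models. The mean chord length is $R$, and the fraction of it lying within radius $xR$ is

$$
\int_{\sqrt{1-x^2}}^1 2\sqrt{z^2-1+x^2}\,dz=x-(1-x^2)\,{\rm artanh}\,x .
$$

Consider a density that does not decrease with depth and lies in the following ranges, chosen generously around the lunar models of Ref. [16].

| Layer | Size | Largest $\vert V/V_0-1\vert$ | Fraction of mean chord |
|---|---|---|---|
| Crust | up to 50 km thick | 0.25 | $\le0.149$ |
| Core | radius up to 400 km | 1.3 | $\le0.0083$ |
| Mantle | the rest | 0.05 | the rest |

*Table 2: A class of layered lunar models that satisfies conditions (10).*

The first average in (10) is then at most $0.091\,V_0R$, and the thin regolith adds less than $10^{-3}V_0R$. The total variation is twice the largest potential on the chord. At most 2.7% of the chords meet the core, so

$$
\langle{\rm TV}\rangle\le2(0.973\times1.05+0.027\times2.3)V_0<2.2\,V_0 .
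$$

First we bound the effect of $\nu_3$. Choose phases so that $|\nu_e\rangle=c_{13}|e'\rangle+s_{13}|3\rangle$, with $|e'\rangle$ in the 1–2 block. Write $H=H_D+H_X$, where $H_D$ is block diagonal, and define

$$
H_X=Vs_{13}c_{13}\big(|3\rangle\langle e'|+|e'\rangle\langle3|\big),\qquad
Y=\frac{Vs_{13}c_{13}}{k_3}\big(|3\rangle\langle e'|-|e'\rangle\langle3|\big).
$$

Then $[\,k_3|3\rangle\langle3|,Y]=H_X$. The operator $G=H_D-k_3|3\rangle\langle3|$ has its spectrum in $[0,k+V]$, so $\|[G,Y]\|\le(k+V)\|Y\|$.

Let $S_D$ be the evolution under $H_D$, and let $\ell$ be the end of the chord. Differentiation gives

$$
\frac{d}{dx}\Big[S(\ell,x)(1-Y)S_D(x,0)\Big]=-S(\ell,x)\Big(Y'+i[G,Y]+iH_XY\Big)S_D(x,0).
$$

We integrate from just before entry to just after exit, where $Y=0$, and obtain

$$
\|S-S_D\|\le\frac{s_{13}c_{13}}{|k_3|}\left[{\rm TV}(V)+\int V\big(k+(1+s_{13}c_{13})V\big)\,dx\right].
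$$

Conditions (10) give $\langle\int V\,dx\rangle\le1.1V_0R$. Since $V^2\le V_0^2+3.3V_0|V-V_0|$, they also give $\langle\int V^2dx\rangle\le1.33V_0^2R$. Therefore

$$
d\equiv\langle\|S-S_D\|\rangle\le0.00367\,(2.2+1.52+1.70)<0.020 . \tag{11}
$$

For two unit vectors, the expectation values of an observable differ by at most the distance between the vectors times the width of its spectrum. This width is 2 for any component of $w$, and $|U_{e1}|^2-|U_{e3}|^2<0.66$ for $\bar P_e$. Only half of the flux crosses the Moon. Thus decoupling $\nu_3$ changes $\bar w$ by at most $d$, and $\bar P_e$ by at most $0.33\,d$.

Second we replace $V$ by $V_0$ in Eq. (5). Precession preserves lengths, so $\mathbf p$ at the exit changes by at most $nc_{13}^2\int|V-V_0|\,dx$. By (10), $\bar w$ and $\bar h$ change by at most

$$
\tfrac12\,n\times1.084\times0.1<0.055\,n .
$$

Third we restore the finite distance and the line width. Exactly, $Rz=\Lambda\sinh u$, so

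$$
0\le L-D_--Rz=L-\Lambda\cosh u\le L-\Lambda<4.4\ {\rm km}.
$$

This changes $\bar w$ by at most $0.0035\,n$. The weight $du\propto dz/\sqrt{\Lambda^2+R^2z^2}$ is uniform in $z$ to $2\times10^{-5}$.

A shift $\delta k$ changes $\mathbf p(2Rz)$ by at most $2nRz|\delta k|$ and changes the phase $kRz$ by $Rz|\delta k|$. Hence it changes $\bar w$ and $\bar h$ by at most $nR|\delta k|$. Together with Eq. (2), the line width contributes less than $0.001\,n$. The whole third step contributes less than $0.005\,n$.

Adding the three steps and using Eq. (8), we find that the true amplitude and mean differ from the closed forms by at most

$$
\delta A_e\le0.0091+0.0272\,n,\qquad \delta\bar P_e\le0.0066+0.0112\,n . \tag{12}
$$

At the best fit, every Moon obeying (10) therefore has

$$
\bar P_e=0.203\pm0.012,\qquad A_e=0.125\pm0.021,\qquad 0.48<m<0.77 . \tag{13}
$$

These are worst-case bounds, not standard deviations.

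It remains to free $\delta$ and $y=s_{23}^2$. We bound $|\bar w|$ from below by its projection on the direction of the first term in Eq. (9). With $\zeta=1-1.0224\,y$ and $n=1-0.9776\,y$, the closed forms give

$$
\begin{aligned}
A_e&\ge0.3277-0.3350\,y+\xi\,(0.1353\cos\delta+0.0087\sin\delta),\\
\bar P_e&=0.4718-0.4386\,y+\xi\,(0.1484\cos\delta-0.0464\sin\delta).
\end{aligned}
$$

Including the errors (12) and minimising over $\delta$, the true quantities satisfy

$$
A_e-0.4\,\bar P_e\ge0.095-0.129\,y-0.081\,\xi .
$$

Since $\xi\le s_{13}<0.150$, the right-hand side is positive for $y\le0.63$, which includes the $3\sigma$ range of Ref. [12]. We conclude that

$$
m>0.4 \tag{14}
$$

*for every CP phase, every $s_{23}^2\le0.63$, both mass orderings and every lunar density obeying (10).*

The other flavours are modulated too. At the best fit, the closed forms give $\bar P_\mu=0.431$ and $A_\mu=0.047$. By Eq. (4) all flavours share the single complex factor $\bar w e^{ikL}$. The $\nu_\mu$ and $\nu_e$ modulations therefore differ in phase by

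$$
\arg\left(U_{\mu1}U^*_{\mu2}U^*_{e1}U_{e2}\right), \tag{15}
$$

which is $165^\circ$ at the best fit. This is an exterior angle of a leptonic unitarity triangle. It is exactly independent of the lunar density, the meson yield and $\Delta m^2_{21}$. Any value other than $0$ or $180^\circ$ implies CP violation.

When the Moon is below the horizon, and its angular size is neglected, Eq. (4) holds with $U_{\beta i}$ replaced by the amplitude of $\nu_i\to\nu_\beta$ across the Earth. The bounds (13) and (14) are not claimed for that part of the day.

## 3 Discussion and conclusions

We have shown that the lunar neutrino lines keep their flavour coherence up to the Earth. The averaged treatment of Ref. [3] describes only their mean flavour content. In the 236 MeV line the $\nu_e$ fraction swings between about 0.08 and 0.33. It passes through more than five cycles between perigee and apogee. The rotation of the Earth adds up to 0.8 of a cycle between moonrise and culmination.

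The timing follows from the ephemeris and $\Delta m^2_{21}$. Since $kL\approx306$, the 1.6% uncertainty of the first JUNO measurement of $\Delta m^2_{21}$ [17] corresponds to about 5 rad. At that precision the overall phase must be fitted, while the amplitude $A_e$ changes by less than 0.005. Conversely, the errors (12) shift the phase by at most 0.17 rad at the best fit, equivalent to $6\times10^{-4}$ in $\Delta m^2_{21}$.

To estimate the gain in sensitivity, consider a weak signal $s\,\tau(t)$ above an unknown steady background rate $b$. After $b$ is fitted, the Poisson Fisher information on $s$ is $t_{\rm obs}{\rm Var}(\tau)/b$. For $\nu_e$ in the kaon line,

$$
\tau=(1+a\cos\Omega t)(1+m\cos\phi),
$$

where $a\approx0.12$ is the geometric amplitude, $\Omega$ is the orbital frequency and $\phi=kL+\arg\bar w$. Treating the two phases as uniform and independent, we find

$$
\frac{{\rm Var}(\tau)}{{\rm Var}(\tau)|_{m=0}}=1+m^2\left(\frac1{a^2}+\frac12\right).
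$$

A timing search in this channel thus needs about 27 times less exposure than the geometric variation alone would require. The factor is still about 12 at the lower bound (14). It does not depend on the background level, but it applies to this channel only. Continuum neutrinos in the same energy window dilute $m$ in proportion to their share.

The absolute rate remains the obstacle. Ref. [3] gives $0.0033\ {\rm m^{-2}s^{-1}}$ in a 10% window around the line. With a cross section of order $10^{-39}\,{\rm cm}^2$ per nucleon, as measured for $\nu_\mu$ at this energy [18], we estimate about one $\nu_e$ event per gigaton-year. Our result therefore does not bring lunar neutrinos within reach of Hyper-Kamiokande, JUNO or DUNE. It changes the flux that a much larger detector should expect, and it gives that detector a lunar signature which does not require resolving the Moon on the sky.
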